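\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Short proofs for overcomplete sets]{Short proofs of the existence and
the nonexistence of overcomplete sets in nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A subset of a Banach space $X$ is overcomplete when it has cardinality
$\dens(X)$ and all its subsets of that cardinality are linearly dense.
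We give short direct proofs of the three main theorems of P.~Koszmider on
such sets. They exist in WLD spaces of density $\omega_1$, in
$C([0,\omega_1])$ and in some related spaces. They do not exist in a space of
density $\kappa$ with $\cf(\kappa)>\omega$ if the space contains
$\ell_1(\kappa)$ or, under Martin's axiom, if $\kappa<\mathfrak c$ and the dual
ball is weak$^*$ separable. The proofs are independent of each other and each
takes about a page.
\end{abstract}

\section{Introduction}

Throughout, Banach spaces are real and of infinite dimension. Our notation is
collected in Section \ref{terminology}.

\begin{definition}[\cite{russo}]
A subset $D$ of a Banach space $X$ is overcomplete if $|D|=\dens(X)$ and no
proper closed subspace of $X$ contains $\dens(X)$ many elements of $D$.
\end{definition}

Klee constructed such sets in all separable spaces \cite{klee}. Russo and
Somaglia \cite{russo} constructed them under {\sf CH} when
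$\dens(X)=\dens(X^*)=\omega_1$, and excluded them in several cases, among them
$\ell_1(\omega_1)$. Further nonexistence results, for densities of cofinality
above $\omega_1$, are in \cite{hyperplanes}. We are concerned with the three
main theorems of Koszmider's paper \cite{over}, which are Theorems 11, 19 and
29 of its revised arXiv text:
\begin{itemize}
\item WLD spaces of density $\omega_1$, the space $C([0,\omega_1])$ and its
variants obtained by isolating some countable ordinals admit overcomplete sets
(Theorem \ref{main-positive} below).
\item ({\sf MA}+$\neg${\sf CH}) There is no overcomplete set in $X$ if
$B_{X^*}$ is weak$^*$ separable and $\dens(X)<\mathfrak c$ has uncountable
cofinality (Theorem \ref{main-consistency}).
\item There is no overcomplete set in $X$ if $\kappa=\dens(X)$ has uncountable
cofinality and $\ell_1(\kappa)$ embeds into $X$ (Theorem \ref{main-negative}).
\end{itemize}
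We prove all three in full generality, using no result of \cite{over}.
Here is what becomes simpler, and where the ideas come from.

In Section \ref{positive} we keep Koszmider's idea of indexing Klee's power
series by injections of countable ordinals into $\N$. The injections need not
be coherent, and a one-line recursion defines them; it is a form of
Todorcevic's code $\rho_0$ of a walk \cite{walks}. The new step is to reserve
the lowest powers of the variable for the finitely many exceptional
functionals. One formula then gives an overcomplete set in $X$ itself. In
\cite{over} one bounds the codimensions of certain closed spans, maximizes the
codimension, obtains an overcomplete set in a subspace, and returns to $C(K)$
through an isomorphism with its hyperplanes. None of these steps is needed.

In Section \ref{consistency} we do not construct a functional. In \cite{over}
it is assembled from finite approximations to an element of $\ell_1$, with
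error terms and several density lemmas. Our conditions are just the finite
sets whose span is far from a fixed vector. We keep from \cite{over} the use of
a transfinite sequence in which each vector lies outside the closed span of its
predecessors. Splitting a partial order of finite sets into centred pieces is
a standard use of Martin's axiom; see \cite{equilateral} for an instance in
Banach spaces.

In Section \ref{negative} we extract a copy of the $\ell_1(\kappa)$-basis from
any linearly dense set, as Russo and Somaglia did for overcomplete sets in
$\ell_1(\omega_1)$. This replaces the characters of points of dual balls, the
recursive extensions of functionals, the Boolean completion and the injective
spaces used in \cite{over}. Minimal compact preimages of cubes are a classical
tool (see \cite{shapirovskii, talagrand}), and the final estimate is
Rosenthal's \cite{rosenthal}. To the best of our recollection the statement of
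Proposition \ref{extract} is contained in Talagrand's paper \cite{talagrand},
so we claim no novelty for it. Our contribution there is a short complete
argument and the observation that it settles Theorem \ref{main-negative}.

\section{Preliminaries}

\subsection{Notation and terminology}\label{terminology}

We write $\N=\{0,1,\dots\}$ and $\mathfrak c=|\R|$. The linear span of $A$ is
$\lin(A)$ and its closure is $\overline{\lin}(A)$. The closed unit ball of
$X^*$ is $B_{X^*}$. Topological spaces are Hausdorff, so a one-point
compactification is taken only of a locally compact space. As in \cite{over},
we use the description of WLD spaces from \cite{gonzalez}: $X$ is WLD if it
has a linearly dense subset on which every functional takes nonzero values at
only countably many points. A subset of a partial order is centred if each of
its finite subsets has a lower bound in the partial order.

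\subsection{Some previous results}

Besides basic functional analysis, the three main arguments use two textbook
facts.

\begin{theorem}[Erd\H os--Dushnik--Miller; {\cite[Theorem 9.7]{jech}}]\label{edm}
A graph with $\kappa\geq\omega$ vertices has either an infinite complete
subgraph or $\kappa$ many pairwise nonadjacent vertices.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.5]{weiss}}]\label{centred}
{\rm(}{\sf MA}+$\neg${\sf CH}{\rm)} Every c.c.c. partial order of cardinality
less than $\mathfrak c$ is a union of countably many centred sets.
\end{theorem}

For the concrete examples we also need the following. If $K$ is compact and
scattered, then $C(K)^*=\ell_1(K)$ \cite{rudin}. An infinite complete Boolean
algebra of cardinality $\kappa$ has an independent subfamily of cardinality
$\kappa$ \cite{balcar}, and $\kappa^\omega=\kappa$ \cite{pierce}; hence
$\cf(\kappa)>\omega$ by K\"onig's theorem.

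\section{Positive results}\label{positive}

\begin{lemma}\label{injections}
There are injections $e_\alpha:[0,\alpha]\to\N$, for $\alpha<\omega_1$, such
that the set $\{e_\alpha|[0,\gamma]:\gamma\leq\alpha<\omega_1\}$ is countable
for every $\gamma<\omega_1$.
\end{lemma}

\begin{proof}
For each $\alpha>0$ list the ordinals below $\alpha$ as
$(\alpha_n)_{n\in\N}$, allowing repetitions. Put $e_\alpha(\alpha)=0$ and, for
$\beta<\alpha$,
$$e_\alpha(\beta)=2^n\big(2e_{\alpha_n}(\beta)+1\big),\quad
\text{where $n$ is least with }\beta\leq\alpha_n.$$
By induction these maps are injective. Let $\gamma<\alpha$ and let $k$ be least
with $\gamma\leq\alpha_k$. Then $e_\alpha|[0,\gamma]$ is determined by the
sequence $(\alpha_0,\dots,\alpha_{k-1})$ of ordinals below $\gamma$ together
with $e_{\alpha_k}|[0,\gamma]$. As $\gamma\leq\alpha_k<\alpha$, repeating this
step leads to $e_\gamma$ after finitely many rounds. So $e_\alpha|[0,\gamma]$
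is determined by a finite list of finite sequences of ordinals below $\gamma$.
\end{proof}

\begin{proposition}\label{series}
Let $\{x_\beta:\beta<\omega_1\}$ be linearly dense in a Banach space $X$ of
density $\omega_1$. If
$$N=\{\psi\in X^*:\psi(x_\beta)=0\text{ for all but countably many }\beta\}$$
has finite codimension in $X^*$, then $X$ admits an overcomplete set.
\end{proposition}

\begin{proof}
We may assume that $\|x_\beta\|\leq1$. Let $(\phi_i)_{i<m}$ be a basis of a
complement of $N$; in the WLD case $m=0$. Fix distinct $t_\alpha\in(0,1)$ for
$\alpha<\omega_1$ and put
$$y_\alpha=w_\alpha+\sum_{\beta\leq\alpha}t_\alpha^{\,m+e_\alpha(\beta)}x_\beta,$$
where $w_\alpha\in\lin\{x_\beta:\beta>\alpha\}$ is chosen so that
$\phi_i(y_\alpha)=t_\alpha^{\,i}$ for all $i<m$. This is possible because no
nontrivial combination of the $\phi_i$ vanishes on $\{x_\beta:\beta>\alpha\}$.

Take a nonzero $\phi=\psi+\sum_{i<m}c_i\phi_i$ with $\psi\in N$, and take
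$\gamma$ such that $\psi(x_\beta)=0$ for $\beta>\gamma$. For
$\alpha\geq\gamma$ we have $\phi(y_\alpha)=g_\alpha(t_\alpha)$, where
$$g_\alpha(t)=\sum_{i<m}c_it^i+
\sum_{\beta\leq\gamma}\psi(x_\beta)\,t^{m+e_\alpha(\beta)}.$$
The exponents are distinct, and the coefficients are bounded and not all zero.
So $g_\alpha$ is a nonzero analytic function on $(-1,1)$ and has countably many
zeros. By Lemma \ref{injections} there are only countably many different
functions $g_\alpha$. Hence $\phi(y_\alpha)=0$ for only countably many
$\alpha$.

As every vector is annihilated by some nonzero functional, the map
$\alpha\mapsto y_\alpha$ is countable-to-one. Thus
$\{y_\alpha:\alpha<\omega_1\}$ has cardinality $\omega_1$ and is overcomplete.
\end{proof}

\begin{theorem}\label{main-positive}
There is an overcomplete set in each of the following spaces:
\begin{enumerate}
\item any WLD space of density $\omega_1$;
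\item $C([0,\omega_1])$;
\item $C(K)$, where $K=L\cup\{\infty\}$ is the one-point compactification of a
space $L$ obtained from $[0,\omega_1)$ by declaring some points isolated.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is Proposition \ref{series} with $N=X^*$, and (2) is a case of (3).

For (3) let $S$ consist of $0$ and of the limit ordinals which are isolated in
$L$. If $s\in S$ and $\beta<s$, then $(\beta,s)$ is closed and noncompact in
$L$. So local compactness gives $\sup(S\cap\alpha)<\alpha$ for
$\alpha\notin S$. Put $V_\alpha=(\sup(S\cap\alpha),\alpha]$ for
$\alpha\notin S$ and $V_\alpha=\{\alpha\}$ for $\alpha\in S$. These sets are
compact, open and distinct.

The space $K$ is scattered, so $C(K)^*=\ell_1(K)$. If $\mu\in\ell_1(K)$
annihilates all the functions $1_{V_\alpha}$, then $\mu(\{\alpha\})=0$ by
induction on $\alpha<\omega_1$. Hence these functions together with $1_K$ are
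linearly dense, and $\dens(C(K))=\omega_1$. Now let $\mu\in\ell_1(K)$ be
arbitrary. It has countable support, so for all large $\alpha$ the number
$\mu(V_\alpha)$ equals $0$ if $S$ is unbounded, and equals
$\mu((\sup S,\omega_1))$ if $S$ is bounded. Thus Proposition \ref{series}
applies, with $N$ of codimension at most one.
\end{proof}

Item (1) includes the standard examples listed in \cite{over}: the spaces
$c_0(\omega_1)$, $\ell_p(\omega_1)$ for $1<p<\infty$,
$L_p(\{0,1\}^{\omega_1})$ for $1\leq p<\infty$, and $C(K)$ for a Corson compact
$K$ of weight $\omega_1$ whose Radon measures have separable supports.

\section{Consistency results}\label{consistency}

\begin{lemma}\label{triangular}
Let $\theta>0$ and let $x_1,\dots,x_n$ be unit vectors such that
$\dist(x_j,\lin\{x_i:i<j\})\geq\theta$ for each $j$. If $w=\sum_ia_ix_i$, then
$$\sum_i|a_i|\leq\big((1+1/\theta)^n-1\big)\|w\|.$$
\end{lemma}

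\begin{proof}
We have $|a_n|\leq\|w\|/\theta$, and so $\|w-a_nx_n\|\leq(1+1/\theta)\|w\|$.
Apply induction to $w-a_nx_n$.
\end{proof}

\begin{proposition}\label{cover}
{\rm(}{\sf MA}+$\neg${\sf CH}{\rm)} Let $B_{X^*}$ be weak$^*$ separable, let
$\kappa<\mathfrak c$, and let $x_\xi\in X$ satisfy
$x_\xi\notin\overline{\lin}\{x_\eta:\eta<\xi\}$ for $\xi<\kappa$. Then
countably many proper closed subspaces of $X$ cover $\{x_\xi:\xi<\kappa\}$.
\end{proposition}

\begin{proof}
Normalize the vectors. It suffices to cover, for each rational $\theta>0$, the
set $A$ of those $x_\xi$ whose distance from $\lin\{x_\eta:\eta<\xi\}$ is at
least $\theta$. Put $C_n=(1+1/\theta)^n$. By Lemma \ref{triangular},
\begin{equation}\label{lower}
\sum_{x\in F}|a_x|\leq C_n\Big\|\sum_{x\in F}a_xx\Big\|
\quad\text{whenever }F\subseteq A,\ |F|\leq n.
\end{equation}
Fix $z\in A$, put $\delta=1/(2C_2)$, and order the set
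$$\PP=\{F\subseteq A: F\text{ is finite and }\dist(z,\lin(F))>\delta\}$$
by reverse inclusion. By \eqref{lower}, $\{x\}\in\PP$ for all
$x\in A\setminus\{z\}$.

We check that $\PP$ is c.c.c. Let $\{\phi_k:k\in\N\}$ be weak$^*$ dense in
$B_{X^*}$. Given $F\in\PP$, the Hahn--Banach theorem provides
$\phi\in B_{X^*}$ vanishing on $F$ with $\phi(z)>\delta$. So for $n=|F|$ there
are a rational $\varepsilon>0$ and $k\in\N$ such that
$$\phi_k(z)>\delta+\varepsilon\quad\text{and}\quad
|\phi_k(x)|<\frac{\varepsilon}{4C_{2n}}\ \text{ for }x\in F.$$
There are countably many triples $(n,\varepsilon,k)$. Suppose that $F$ and $G$
have the same triple, and let $w\in\lin(F\cup G)$. If $\|w\|\leq2$, then
$|\phi_k(w)|\leq\varepsilon/2$ by \eqref{lower}, so
$\|z-w\|\geq\phi_k(z-w)>\delta+\varepsilon/2$. If $\|w\|>2$, then
$\|z-w\|>1\geq\phi_k(z)>\delta+\varepsilon$. Hence $F\cup G\in\PP$, as
required.

By Theorem \ref{centred}, $\PP$ is a union of centred sets $\PP_j$, $j\in\N$.
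Let $A_j=\{x:\{x\}\in\PP_j\}$. Every finite subset of $A_j$ belongs to $\PP$,
so $z\notin\overline{\lin}(A_j)$. The subspaces $\overline{\lin}(A_j)$ and
$\R z$ cover $A$.
\end{proof}

\begin{theorem}\label{main-consistency}
{\rm(}{\sf MA}+$\neg${\sf CH}{\rm)} Let $X$ have density $\kappa<\mathfrak c$,
where $\cf(\kappa)>\omega$. If $B_{X^*}$ is weak$^*$ separable, then $X$ has no
overcomplete set.
\end{theorem}

\begin{proof}
Fewer than $\kappa$ vectors are never linearly dense in $X$. So in any linearly
dense set we can choose recursively $(x_\xi)_{\xi<\kappa}$ as in Proposition
\ref{cover}. Since $\cf(\kappa)>\omega$, one of the countably many proper
closed subspaces contains $\kappa$ of these vectors.
\end{proof}

\section{Negative results}\label{negative}

For regular $\kappa$ the following known fact is an instance of the
$\Delta$-system lemma. The proof below covers singular $\kappa$ as well.

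\begin{lemma}\label{compatible}
Let $\cf(\kappa)>\omega$ and let $t_\xi$, for $\xi<\kappa$, be finite partial
functions from $\kappa$ to $\{0,1,2\}$. Then $\bigcup_{\xi\in I}t_\xi$ is a
function for some $I\subseteq\kappa$ of cardinality $\kappa$.
\end{lemma}

\begin{proof}
We may assume that all $t_\xi$ have the same size $n$. Join $\xi$ and $\eta$ if
$t_\xi\cup t_\eta$ is not a function. The $t_\xi$ define cylinders of measure
$3^{-n}$ in $\{0,1,2\}^\kappa$, and adjacent vertices define disjoint
cylinders. So there is no infinite complete subgraph, and Theorem \ref{edm}
applies.
\end{proof}

\begin{proposition}\label{extract}
Let $\cf(\kappa)>\omega$, let $X$ contain an isomorphic copy of
$\ell_1(\kappa)$, and let $D$ be linearly dense in $X$. Then there are a set
$I$ of cardinality $\kappa$, a constant $C$, and scalar multiples $v_\xi$
{\rm(}$\xi\in I${\rm)} of elements of $D$ such that
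$\sum|b_\xi|\leq C\|\sum b_\xi v_\xi\|$ for all finite linear combinations.
\end{proposition}

\begin{proof}
Let $(u_\xi)_{\xi<\kappa}$ be the copy of the unit vector basis, and define
$\rho:X^*\to\R^\kappa$ by $\rho(\phi)=(\phi(u_\xi))_{\xi<\kappa}$. By the
Hahn--Banach theorem $\rho[MB_{X^*}]\supseteq\{0,1\}^\kappa$ for some $M>0$.
By compactness and Zorn's lemma there is a minimal weak$^*$ compact set
$K\subseteq MB_{X^*}$ with $\rho[K]=\{0,1\}^\kappa$. For a finite partial
function $s$ from $\kappa$ to $\{0,1\}$ let
$$K_s=\{\phi\in K:s\subseteq\rho(\phi)\}.$$
This is a nonempty open subset of $K$. Minimality gives:
\begin{itemize}
\item[$(*)$] Every nonempty open $U\subseteq K_s$ contains $K_t$ for some
$t\supseteq s$.
\end{itemize}
Indeed, $\rho[K\setminus U]$ is a proper closed subset of $\{0,1\}^\kappa$, so
it misses the cylinder given by some $t$. Then $K_t\subseteq U\subseteq K_s$,
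which implies $t\supseteq s$.

Fix $\xi<\kappa$. Choose scalar multiples $z_1,\dots,z_n$ of elements of $D$
with $\|u_\xi-\sum_iz_i\|<1/(4M)$, and regard them as continuous functions on
$K$. Apply $(*)$ to shrink $K_{\{(\xi,0)\}}$ to a set $K_{s\cup\{(\xi,0)\}}$,
with $\xi\notin\dom(s)$, on which each $z_i$ oscillates by at most $1/(8n)$.
Then shrink $K_{s\cup\{(\xi,1)\}}$ in the same way. We obtain
$s_\xi\supseteq s$ with $\xi\notin\dom(s_\xi)$ such that this bound on the
oscillations holds on each of the two sets
$$K_\xi^j=K_{s_\xi\cup\{(\xi,j)\}},\qquad j=0,1.$$
Pick $\phi_j\in K_\xi^j$. Since $(\phi_1-\phi_0)(u_\xi)=1$ and
$\|\phi_1-\phi_0\|\leq2M$, we have $(\phi_1-\phi_0)(z_i)>1/(2n)$ for some $i$.
By the bound on the oscillations, $v_\xi=4nz_i$ satisfies
\begin{equation}\label{gap}
(\psi_1-\psi_0)(v_\xi)>1\quad
\text{for all }\psi_0\in K_\xi^0,\ \psi_1\in K_\xi^1.
\end{equation}

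Let $I$ be given by Lemma \ref{compatible} for $t_\xi=s_\xi\cup\{(\xi,2)\}$.
Then $\bigcup_{\xi\in I}s_\xi$ is a $\{0,1\}$-valued function whose domain is
disjoint from $I$. Consider a finite sum $w=\sum_{\xi\in F}b_\xi v_\xi$ with
$F\subseteq I$. As $\rho[K]=\{0,1\}^\kappa$, there are $\phi,\psi\in K$ such
that, for $\xi\in F$, the pair $(\phi,\psi)$ lies in $K_\xi^1\times K_\xi^0$ if
$b_\xi\geq0$ and in $K_\xi^0\times K_\xi^1$ if $b_\xi<0$. By \eqref{gap},
$$\sum_{\xi\in F}|b_\xi|\leq(\phi-\psi)(w)\leq2M\|w\|.\qedhere$$
\end{proof}

\begin{theorem}\label{main-negative}
Let $\cf(\kappa)>\omega$. A Banach space of density $\kappa$ into which
$\ell_1(\kappa)$ embeds isomorphically has no overcomplete set. In particular
there are no overcomplete sets in
\begin{enumerate}
\item $C(K)$, for $K$ infinite, compact and extremally disconnected;
\item $\ell_\infty(\lambda)$, $L_\infty(\{0,1\}^\lambda)$ and
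$\ell_\infty(\lambda)/c_0(\lambda)$, for $\lambda$ infinite;
\item $C([0,1]^\kappa)$ and $C(\{0,1\}^\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be linearly dense and take $(v_\xi)_{\xi\in I}$ from Proposition
\ref{extract}. No $v_\xi$ lies in the closed span of the others. So the
corresponding elements of $D$ are distinct, and omitting one of them leaves
$\kappa$ elements of $D$ in a proper closed subspace.

The examples are checked as in \cite{over}. In (1) the clopen sets form a
complete Boolean algebra, whose cardinality $\tau$ has uncountable cofinality,
and $\dens(C(K))\leq\tau$. The functions $2\cdot1_A-1$, for $A$ in an
independent family of $\tau$ clopen sets, span $\ell_1(\tau)$ isometrically.
The first two spaces in (2) are of the form (1). For $\ell_\infty(\lambda)$ we
have $\tau=2^\lambda$, and the copy of $\ell_1(2^\lambda)$ passes isometrically
to $\ell_\infty(\lambda)/c_0(\lambda)$, because the finite Boolean cells of an
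infinite independent family are infinite sets. In (3) the density is $\kappa$,
and the functions $x\mapsto2x(\xi)-1$ span $\ell_1(\kappa)$.
\end{proof}

\section{Final remarks and questions}

Proposition \ref{series} strengthens Theorem 10 of \cite{over}, which under the
same hypothesis gives overcomplete sets in the subspaces of some unspecified
finite codimension. The codimension can be taken to be zero. Our argument
bypasses, and does not answer, the question from \cite{over} whether
$X\oplus\R$ has an overcomplete set whenever $X$ has one.

The sets $V_\alpha$ in Theorem \ref{main-positive} also repair a small point.
The functions $1_{(\alpha,\omega_1]}$, used for item (3) in the arXiv text of
\cite{over}, are discontinuous at the point at infinity once a limit ordinal
below $\alpha$ has been isolated.

The consequences drawn in \cite{over} from the three theorems, such as those on
nonmonolithic dual balls, Johnson--Lindenstrauss spaces and unconditional
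bases, follow from them as before. We have not treated the separate results of
that paper on forcing extensions, on Grothendieck $C(K)$ spaces of density
$\omega_1$, or on densities of cofinality above $\omega_1$.

\end{document}
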